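# Stochastic processes with state-dependent distributed delays: chemical Langevin equation and its long-time accuracy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We formulate a chemical Langevin equation for reaction systems whose delays are random and depend on the state of the system, and we prove pathwise error bounds for it. For delay distributions with exponential tails and rates bounded away from zero, the system of size $N$ and the Langevin dynamics can be coupled so that particle numbers differ by at most a power of $\log N$. Under a mild structural condition this holds for times up to $N$ divided by a power of $\log N$. No stability of the deterministic dynamics is assumed, and both orders are optimal up to logarithms. We also exhibit a system with a state-dependent delay for which every Gaussian process, including the linear-noise approximation, errs by at least order $N^{1/4}$ particles. Models of gene regulation and of epidemic spread serve as applications.

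*Introduction.* For Markovian reaction systems the accuracy of the chemical Langevin equation (CLE) and of the linear-noise approximation (LNA) is described by a theorem of Kurtz [1], based on the coupling of Komlós, Major and Tusnády [2]. On a fixed time interval both approximations follow the exact concentrations to within $O(\log N/N)$. The constant grows exponentially with time, so the bound is informative only for times of order $\log N$. Prodhomme [3] reached much longer times, assuming an exponentially stable fixed point.

Brett and Galla [4] obtained a CLE for distributed delays by formally truncating a generating functional, and later extended the calculation to interruptible reactions [5]. Gupta et al. [6] proved that expectations of path functionals agree as $N\to\infty$, and bounded the probability of leaving a tube around the deterministic path. Pang and Pardoux [7] proved functional central limit theorems for non-Markovian epidemics. These works do not provide a counterpart of Kurtz's bound. Nor do they cover delays that change with the state while a reaction is in progress, as in models of maturation and transcription [8].

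We extend the equation of [4] to such delays and prove a bound of Kurtz's type, up to logarithms. It holds for times of almost order $N$, whether the deterministic dynamics is stable, oscillatory or chaotic. The proof uses two existing ideas. One is the comparison of martingale embeddings due to Eldan, Mikulincer and Zhai [9]. The other is to steer a diffusion by a control and then remove the control by a change of measure [10], a device applied to approximation problems in [11]. We connect them by revealing the noise in successively thinner layers.

*Chemical Langevin equation for state-dependent delays.* There are $S$ species with concentrations $x=n/N$, and $R$ reactions. Reaction $i$ fires at rate $Nr_i(x)$ and changes $n$ at once by $v_i$. It then draws a threshold $\tau>0$ from a law $K_i$, and progresses at speed $u_i(x)$. When its progress reaches $\tau$ it completes, and changes $n$ by $w_i$. We define a clock $c_i$ and a starting time $\sigma_i$ by

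$$c_i(t)=\int_0^t u_i(x(s))\,ds,\qquad c_i(\sigma_i(t,\tau))=c_i(t)-\tau .\tag{1}$$

A reaction with $w_i=0$ is called undelayed. The choice $u_i\equiv1$ gives the model of [4]. A bounded $w_i$ that depends on $\tau$ is included by splitting the reaction according to the value of $w_i$.

The initial condition is a history $x(s)$, $s\le0$, during which reaction $i$ was triggered with the deterministic flux $Nr_i(x(s))$. In the particle system the cumulative number of completions due to this flux is rounded down.

Let $W_i(ds,d\tau)$ be independent white noises of intensity $ds\,K_i(d\tau)$. The CLE, with the same history, is

$$y(t)=y(0)+\sum_i\Big\{v_i\int_0^t r_i\,ds+w_i\int K_i(d\tau)\int_{\sigma_i(0,\tau)}^{\sigma_i(t,\tau)}r_i\,ds+N^{-1/2}Z_i(c_i(t))\Big\},\tag{2}$$

$$Z_i(a)=\iint_{s>0}\big[v_i\mathbf 1_{\{c_i(s)\le a\}}+w_i\mathbf 1_{\{c_i(s)+\tau\le a\}}\big]\sqrt{r_i}\;W_i(ds,d\tau).\tag{3}$$

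We take the version of $Z_i$ that is continuous in $a$. Rates and speeds, including those in (1), are now evaluated at $y_\Delta(s)=y(\Delta\lfloor s/\Delta\rfloor)$ for $s\ge0$, and at the history for $s<0$. The step $\Delta\in(0,1/N]$ is arbitrary, and Eqs. (2, 3) determine $y$ uniquely, step by step.

Formally, $\dot y=\sum_i(v_ir_i+w_iJ_i)+N^{-1/2}\eta$. Here $J_i(t)=u_i(t)\int K_i(d\tau)\,(r_i/u_i)(\sigma_i(t,\tau))$ is the completion flux, and for $t'\ge t$

$$\langle\eta(t)\eta(t')^{T}\rangle=\sum_i\Big\{\delta(t-t')\big[r_iv_iv_i^{T}+J_iw_iw_i^{T}\big]+r_i(t)\,u_i(t')\,K_i\big(c_i(t')-c_i(t)\big)\,v_iw_i^{T}\Big\}.$$

For $u_i\equiv1$ these are Eqs. (3, 4, 5) of [4].

We assume the following for some $M\ge1$ and $\Theta\ge1$.

- **(H1)** $S,R,|v_i|,|w_i|\le M$. The functions $r_i,u_i:\mathbb R^S\to[1/M,M]$ and the history are $M$-Lipschitz.
- **(H2)** $\int\tau^2K_i(d\tau)\le M$ and $K_i((\Theta,\infty))\le N^{-4}$.
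- **(H3)** If $u_i$ is not constant, then $w_i=\sum_j\gamma_{ij}v_j$, where $j$ runs over undelayed reactions and $|\gamma_{ij}|\le M$.

The laws $K_i$ may have atoms or singular parts. Condition (H3) is void for the systems of [4]. It also holds whenever each species changed by a variable-speed completion has an undelayed degradation reaction. If (H1) holds only on a compact set of concentrations, one extends the rates from that set, and the results apply until it is left.

**Theorem 1.** *Assume (H1)–(H3), and put $\varepsilon=\Theta^3(\log N)^6/N$. There are $C$ and $N_0$, depending only on $M$, such that for all $N\ge N_0$, $T\ge1$ and $\Delta\in(0,1/N]$ the processes $x$ and $y$ can be coupled with*

$$\mathbb P\Big(\sup_{0\le t\le T}|x(t)-y(t)|>\varepsilon\Big)\le C\,\Theta^3(\log N)^6\sqrt{T/N}.\tag{4}$$

*If all speeds are constant, the equation with $\Delta=0$ (that is, $y_\Delta=y$) has a unique solution, which also satisfies (4). Condition (H3) can be dropped if $N_0$ is allowed to depend on $T$.*

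This is our main result, and it is proved in Appendices A–C. For bounded delays particle numbers agree to within $O(\log^6N)$ as long as $T\ll N/\log^{12}N$. For exponential tails $\Theta=O(\log N)$. For lognormal delays $\Theta=N^{o(1)}$, so the horizon is $N^{1-o(1)}$.

The accuracy is optimal up to logarithms, because $x$ has jumps of size $1/N$ and $y$ is continuous. The next result, proved in Appendix D, shows that the horizon is optimal as well, and that the nonlinearity of the CLE is essential.

**Theorem 2.** *(i) There is a system with fixed delays, satisfying (H1)–(H3), for which $|x(T)-y(T)|\to\infty$ in probability under every coupling if $N\to\infty$ and $T/N\to\infty$.*

*(ii) There are a system with one state-dependent delay, satisfying (H1)–(H3) with $\Theta=1$, and a constant $c>0$ with the following property. For all large $N$, every Gaussian process $G$ and every coupling,*

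$$\mathbb P\Big(\sup_{0\le t\le2}|x(t)-G(t)|>cN^{-3/4}\Big)\ge c .$$

In Kurtz's theorem the CLE and the LNA have the same order of accuracy on bounded time intervals. With state-dependent delays the CLE can be better by a factor $N^{1/4-o(1)}$.

*Application to a model of gene regulation.* Consider the auto-inhibition model of [4], and let the transcription speed be a Lipschitz function $u(x_{\rm p})\in[u_-,u_+]$ of the protein concentration, with $u_->0$. With $f$ the decreasing Hill function, the CLE for mRNA and protein reads

$$\dot y_{\rm m}=J-\mu_{\rm m}y_{\rm m}+N^{-1/2}\eta_{\rm m},\qquad \dot y_{\rm p}=\alpha_{\rm p}y_{\rm m}-\mu_{\rm p}y_{\rm p}+N^{-1/2}\eta_{\rm p},$$

$$J(t)=\alpha_{\rm m}\,u(y_{\rm p}(t))\int K(d\tau)\,(f/u)\big(y_{\rm p}(\sigma(t,\tau))\big).$$

Degradation of mRNA ensures (H3). Suppose the history stays in a compact subset of $(0,\infty)^2$. We enclose this set in the interior of a box $[m_-,m_+]\times[p_-,p_+]\subset(0,\infty)^2$, choosing in turn

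$$\mu_{\rm m}m_+>\frac{\alpha_{\rm m}u_+}{u_-},\quad \mu_{\rm p}p_+>\alpha_{\rm p}m_+,\quad \mu_{\rm m}m_-<\frac{\alpha_{\rm m}f(p_+)u_-}{u_+},\quad \mu_{\rm p}p_-<\alpha_{\rm p}m_- .$$

The drift then points strictly inwards near each face. With probability $1-O(1/N)$ the noise accumulated over any unit interval before time $N$ is $o(1)$ (Appendix B.2), so neither process leaves the box. Hence (4) holds without stopping for all positive parameter values, including at and beyond a Hopf bifurcation.

*Application to a model of epidemic spread with delayed recovery.* In the SIR model of [4] infections have both an immediate and a delayed effect, so the noise is coloured. All speeds are constant. Individuals die at a fixed positive rate, so the two effective delay laws have exponential tails for any law of the recovery time.

Theorem 1 therefore gives an error of $O(\log^9N)$ individuals for $T\ll N/\log^{18}N$, until one of the three population fractions falls below a fixed positive level. It also justifies using the CLE for first-passage problems, as suggested in [4]. For the stopped processes, the probability that $x_I$ exceeds a level $\lambda$ before time $T$ lies between the corresponding probabilities for $y_I$ at the levels $\lambda\pm\varepsilon$, up to the right-hand side of (4).

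*Conclusions.* The CLE extends to state-dependent distributed delays, and it follows the particle system with nearly the best possible accuracy for nearly the longest possible time. We have not optimised the logarithmic factors. The theorem does not cover the neighbourhood of extinction or interruption at state-dependent rates. For variable speeds we make no claim of uniqueness at $\Delta=0$.

## Appendix A: Gaussian approximation at a prescribed intensity

### 1. General remarks

Write $\ell=\log N$. Each firing has two clock coordinates, for its start and its completion, and their joint law can be singular. We therefore need a version of Tusnády's bivariate coupling [12] for an arbitrary intensity.

**Lemma 1.** *Let $\Pi$ be a Poisson process on a Polish space, with intensity $\lambda$ of total mass at most $N^2$. Partition the space into cells indexed by $\{1,\dots,n\}^2$, where $n\le N^4$ is a power of two. Call the union of the cells $(j,k)$ with $j\le j_0$, $k\le k_0$ a quadrant. For large $N$ one can couple $\Pi$ to a white noise $\mathcal W$ of intensity $\lambda$ so that, with probability at least $1-N^{-3}$,*

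$$|\Pi(Q)-\lambda(Q)-\mathcal W(Q)|\le C\ell^{9/2}\quad\text{for all quadrants }Q,$$

*where $C$ is an absolute constant.*

We use the matrix Bernstein inequality [13]. If $X_j$ are independent centred symmetric $d\times d$ matrices with $\|X_j\|\le\rho$ and $\|\sum\mathbb EX_j^2\|\le V$, then

$$\mathbb P\big(\|\textstyle\sum X_j\|\ge s\big)\le2d\exp\big[-s^2/(2V+2\rho s/3)\big].$$

### 2. Embedding in Brownian motion

Split the mass of each cell into finitely many equal pieces $p_j\le N^{-12}$, and let $\xi_j$ be independent Bernoulli variables with means $p_j$. Their cell sums can be made equal to the Poisson counts, except with probability $\sum p_j^2\le N^{-10}$.

Let $b_j\in\{0,1\}^d$, $d\le4n^2$, indicate the dyadic rectangles that contain the cell of piece $j$. Its Euclidean norm is $L=1+\log_2n\le C\ell$. A quadrant is a disjoint union of at most $L^2$ dyadic rectangles. Hence there is a vector $e_Q$ with $|e_Q|\le L$ and $e_Q\cdot b_j=\mathbf 1_{\{j\in Q\}}$.

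Realise the $\xi_j$ as the exit points from $(0,1)$ of independent Brownian motions started at $p_j$, with exit times $T_j$. The mean exit time from $p$ is $p(1-p)$. The Markov property then gives $\mathbb P(T_j>t)\le16p_j4^{-t}$ for $t\ge1$. Put

$$A_t=\sum_j\mathbf 1_{\{T_j>t\}}b_jb_j^T,\qquad\Sigma_t=\mathbb EA_t .$$

On an extended probability space there is a $d$-dimensional Brownian motion $\beta$ with

$$F:=\sum_j(\xi_j-p_j)b_j=\int_0^\infty A_t^{1/2}d\beta_t .$$

Following [9] we compare $F$ with $G=\int_0^\infty\Sigma_t^{1/2}d\beta_t$. This vector is Gaussian, with covariance $\sum_jp_j(1-p_j)b_jb_j^T$.

### 3. Comparison of square roots

Fix $t$, drop it from the notation, and put $z_0=C_1L^2\ell$. The matrix $(\Sigma+z)^{-1/2}(A-\Sigma)(\Sigma+z)^{-1/2}$ is a sum to which Bernstein's inequality applies with $\rho=V=L^2/z$.

We use it for $z=2^kz_0$, $k\ge0$, up to the first value $z_1\ge z_0N^2$. Note that $z_1\ge\|\Sigma\|$. For large $C_1$, with probability at least $1-N^{-30}$, the norm of the matrix is at most $\frac14\sqrt{z_0/z}$ at all these values. Consequently

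$$\pm(A-\Sigma)\preceq\tfrac12\sqrt{z_0/z}\,(\Sigma+z)\qquad(z_0\le z\le z_1).$$

The norm of $D(z)=(\Sigma+z)^{-1}-(A+z)^{-1}$ is then at most $z_0^{1/2}z^{-3/2}$ on $[z_0,z_1]$. Below $z_0$ it is at most $1/z$. Above $z_1$ it is at most $\|A-\Sigma\|/z^2\le\sqrt{z_0z_1}/z^2$. Therefore

$$\|A^{1/2}-\Sigma^{1/2}\|=\Big\|\frac1\pi\int_0^\infty z^{1/2}D(z)\,dz\Big\|\le\sqrt{z_0}\,\Big(4+\log\frac{z_1}{z_0}\Big)\le CL\ell^{3/2}.\tag{A1}$$

### 4. Proof of Lemma 1

We always have $\|A_t^{1/2}-\Sigma_t^{1/2}\|^2\le2\operatorname{tr}(A_t+\Sigma_t)$, and this trace has root mean square at most $CL^2N^2$. Consider the part of $\int_0^\infty\|A_t^{1/2}-\Sigma_t^{1/2}\|^2dt$ that comes from times at which (A1) fails, or from $t>20\ell$. By Cauchy–Schwarz and the tail bound for $T_j$, its mean is at most $N^{-10}$.

With probability at least $1-N^{-10}$ the whole integral is thus at most $CL^2\ell^4$. On this event each stochastic integral $e_Q\cdot(F-G)$ has quadratic variation at most $C\ell^8$. The exponential martingale inequality and a union bound give $|e_Q\cdot(F-G)|\le C\ell^{9/2}$ for all $Q$, except with probability $2N^{-10}$.

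The single-cell coordinates of $G$ are independent, and $e_Q\cdot G$ is their sum over $Q$. We add independent Gaussians of total variance $\sum p_j^2\le N^{-10}$ to restore the correct variances. With overwhelming probability this changes no quadrant sum by more than $1$. Finally we generate $\Pi$ and $\mathcal W$ inside the cells from their conditional laws. ∎

The construction is measurable in $\lambda$, so it can be applied conditionally.

## Appendix B: Coupling on a short block of time

### 1. Definitions

We may assume $\varepsilon\sqrt{NT}\le1$, since (4) is trivial otherwise. Then $T\le N$ and $\varepsilon\le N^{-1/2}$.

Divide time into blocks $[t_b,t_{b+1}]$ with $t_b=bh$. Here $h\in[h_0/2,h_0]$ is a multiple of $\Delta$, and $h_0\le1$ is a small constant depending only on $M$. Constants $C$ depend on $M$ but not on $h_0$. The symbol $o(\varepsilon)$ refers to $N\to\infty$ at fixed $M$ and $h_0$, uniformly in everything else.

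Until Appendix C.4, $y$ denotes a *controlled* Langevin process. On block $b$ a constant $g_{i,b}$, determined by the past of both processes, is added to $r_i$ in the two drift terms of (2). The noise amplitude is unchanged.

Fix a block and condition on the past. Equip the points

$$(i,p,q,\tau)\in\{1,\dots,R\}\times[0,Mh]\times[0,M^2]\times(0,\infty)$$

with the measure $m=dp\,dq\,K_i(d\tau)$. For a path $z$ on the block let $\hat c_i^z(t)=\int_{t_b}^tu_i(z)\,ds$ be its local clock. Put $f_i^z(p)=(r_i/u_i)(z(s))$, where $s$ is the time at which $\hat c_i^z$ reaches $p$, or $s=t_{b+1}$ if it does not. Define

$$\Gamma(z)=\{q\le f_i^z(p)\},\qquad Q_i(\alpha,a)=\{\text{type }i,\ p\le\alpha,\ p+\tau\le a\}.$$

For $x$ we use left limits in these definitions, and for $y$ we use $y_\Delta$.

The particle system is driven by a Poisson process $\Pi$ of intensity $Nm$. Reaction $i$ fires, with threshold $\tau$, when its local clock passes a point of $\Pi$ in $\Gamma(x)$. The resulting rate is $Nu_i\cdot r_i/u_i=Nr_i$.

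The Langevin process is driven by a white noise $\mathcal W$ of intensity $m$, through

$$\sqrt{r_i}\,W_i(ds,d\tau)=\mathcal W\big(\{i\}\times d\hat c_i^y(s)\times[0,r_i/u_i]\times d\tau\big).$$

Each time step reads a fresh box determined by the earlier steps, so the $W_i$ have the required law. The noise of the block is recorded by

$$\zeta_i^x(\alpha,a)=(\Pi/N-m)\big(\Gamma(x)\cap Q_i(\alpha,a)\big),\qquad\zeta_i^y(\alpha,a)=N^{-1/2}\mathcal W\big(\Gamma(y)\cap Q_i(\alpha,a)\big),$$

for $\alpha\in[0,Mh]$ and $a\in[0,N^2]\cup\{\infty\}$.

### 2. A priori bounds

Put $\omega(\eta)=\sqrt{\eta\ell/N}+\ell/N$. By the exponential martingale inequality, either noise of a predictable set of measure at most $\eta$ is at most $C_k\omega(\eta)$ in modulus, except with probability $N^{-k}$. Given the noise of the other reactions, the type-$i$ parts of $\Gamma(x)$ and $\Gamma(y)$ are predictable in $p$.

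For any law $K_i$, restricting $p$ or $p+\tau$ to an interval of length $\eta$ leaves measure at most $M^2\eta$. We take a union bound over a grid of mesh $1/N$. Between grid points we use monotonicity for $\Pi$ and dyadic chaining for $\mathcal W$. For both processes this gives

$$|\zeta_i(\alpha,a)-\zeta_i(\alpha',a')|\le C\omega(|\alpha-\alpha'|+|a-a'|),\tag{B1}$$

with the convention $\infty-\infty=0$.

The same argument applies on all of $[0,T+1]$ in the natural filtrations. It shows that the noise in the rescaled cumulative numbers of firings and of completions has modulus of continuity $C\omega$. In particular, a clock interval of length $\eta$ contains at most $C(N\eta+\ell)$ firings or scheduled completions. The same bound holds for all points of $\Pi$ with $p$ or $p+\tau$ in such an interval. Hence

$$|x(t)-x(s)|\le C(|t-s|+\ell/N).\tag{B2}$$

By (H2) the region $\{\tau>\Theta\}$ has measure at most $CN^{-4}$. Except with probability $CN^{-3}$ it contains no point of $\Pi$, and its contribution to either field $\zeta_i$ is uniformly at most $N^{-2}$. For $\mathcal W$ this follows from the chaining argument with mesh $N^{-4}$.

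Here and below we discard $O(\ell)$ events per block, each of probability $O(N^{-3})$. For large $N$ their union over all blocks has probability at most $1/N$. We call its complement the *good event*.

### 3. Revealing the noise in layers

Lemma 1 cannot be applied to $\Gamma(x)$ directly, because this set depends on $\Pi$. We approximate it from inside by layers, each of which is known before its noise is generated.

**Lemma 2.** *Given the past, $\Pi$ and $\mathcal W$ can be coupled so that the following holds on the good event. For every $t$ in the block with $|x-y_\Delta|\le2\varepsilon$ on $[t_b,t]$,*

$$|\zeta_i^x(\alpha,a)-\zeta_i^y(\alpha,a)|\le\delta:=C\big(\ell^{11/2}/N+\omega(\varepsilon)\big)\qquad\text{for all }\alpha\le\hat c_i^y(t)\text{ and all }a .$$

*Proof.* Suppose that $|z-x|\le\eta$ on $[t_b,t]$, with $\eta\ge\varepsilon$. The times used to define $f_i^z(p)$ and $f_i^x(p)$ then differ by at most $M^2h\eta$. By (B2) there is a constant $C_0$ with

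$$|f_i^z(p)-f_i^x(p)|\le C_0\eta/2\qquad\text{for }p\le\hat c_i^z(t),\text{ and for all }p\text{ if }t=t_{b+1}.\tag{B3}$$

Let $NP_i(a)$ count the reactions triggered before the block that complete while the local clock runs through $(0,a]$. For a set $\Gamma$ and a path $z$ define

$$\Phi(\Gamma,z)(t)=x(t_b)+\sum_i\Big\{w_iP_i(\hat c_i^z(t))+\frac{v_i}N\Pi\big(\Gamma\cap Q_i(\hat c_i^z(t),\infty)\big)+\frac{w_i}N\Pi\big(\Gamma\cap Q_i(Mh,\hat c_i^z(t))\big)\Big\}.$$

Then $x=\Phi(\Gamma(x),x)$.

*Construction.* Put $\eta_k=2^{-k}$, and choose $k_*\le C\ell$ with $2\varepsilon\le\eta_{k_*}<4\varepsilon$. Start from $z_0\equiv x(t_b)$ and $\Gamma_{-1}=\emptyset$. For $k=0,\dots,k_*$ set

$$\Gamma_k=\Gamma_{k-1}\cup\{q\le f_i^{z_k}(p)-C_0\eta_k\},\qquad U_k=\{q\le f_i^{z_k}(p)+C_0\eta_k\}\setminus\Gamma_k .$$

Generate $(\Pi,\sqrt N\,\mathcal W)$ on $\Gamma_k\setminus\Gamma_{k-1}$ by Lemma 1, independently for each reaction. The cells are those of the grid of mesh $1/N$ in $(p,p+\tau)$, with one extra column for $p+\tau>N^2$. Then put $z_{k+1}=\Phi(\Gamma_k,z_k)$. After the last layer generate $\Pi$ and $\mathcal W$ independently outside $\Gamma_{k_*}$.

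Backward induction on $k$ shows that, given everything generated on $\Gamma_k$, the restriction of $\Pi$ to the complement is Poisson and that of $\mathcal W$ is white noise. The case $k=-1$ shows that both marginals are correct.

*The iteration converges.* We have $m(U_k)\le Ch\eta_k$, and $U_k$ is fixed before $\Pi$ is generated on it. On the good event we may therefore assume $\Pi(U_k)\le C(Nh\eta_k+\ell)$.

We claim that $|z_k-x|\le\eta_k$ on the block. For $k=0$ this follows from (B2). If it holds up to $k$, then (B3) gives $\Gamma_k\subset\Gamma(x)\subset\Gamma_k\cup U_k$. Changing first the set and then the clocks in $\Phi$, we find

$$|z_{k+1}-x|\le C\,\Pi(U_k)/N+C(h\eta_k+\ell/N)\le C(h\eta_k+\ell/N)\le\eta_{k+1}$$

for small $h_0$ and large $N$. This proves the claim.

*Comparison of the noises.* Write $\Gamma_*=\Gamma_{k_*}$ and $U_*=U_{k_*}$. Applying (B3) to $y_\Delta$ and to each $z_k$ shows that $\Gamma_*\subset\Gamma(y)\subset\Gamma_*\cup U_*$ within $\{p\le\hat c_i^y(t)\}$. On a grid quadrant with $\alpha\le\hat c_i^y(t)$, each of $\zeta_i^x$ and $\zeta_i^y$ is thus the noise on $\Gamma_*$ plus the noise on a subset of $U_*$. For $\mathcal W$ this splitting holds pathwise, because $\Gamma(y)$ is a finite union of boxes and each part of the noise has a version continuous in their corners.

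The contributions from $\Gamma_*$ differ by at most $C\ell^{9/2}/N$ per layer, hence by $C\ell^{11/2}/N$ in total.

Given the layers, the noise on $U_*$ is fresh. The sets $\Gamma(x)\cap U_*$ and $\Gamma(y)\cap U_*$ are predictable and have measure at most $C\varepsilon$. Their contributions are therefore at most $C\omega(\varepsilon)$ on all grid quadrants. Finally, (B1) extends the estimate between grid points. ∎

## Appendix C: Long times

### 1. Feedback control

We apply Lemma 2 on successive blocks, and choose the control to prevent errors from accumulating.

For either process let $A_i(t)$ be the rescaled cumulative number of firings. For $t\ge0$ it is the sum of $\int_0^tr_i\,ds$, the firing noise and, for $y$, the integrated control. For $t<0$ put $A_i(t)=-\int_t^0r_i\,ds$.

We separate the noise of firing from the noise of the thresholds, as in [14]. Up to the $O(1/N)$ rounding of the history, both processes satisfy

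$$z(t)=z(0)+\sum_i\Big\{v_iA_i(t)+w_i\int K_i(d\tau)\big[A_i(\sigma_i(t,\tau))-A_i(\sigma_i(0,\tau))\big]+w_iE_i(t)\Big\},$$

$$E_i(t)=\sum_{b:\,t_b\le t}\Big[\zeta_{i,b}(\alpha_b,a_b)-\int K_i(d\tau)\,\zeta_{i,b}\big(\alpha_b\wedge(a_b-\tau)_+,\infty\big)\Big].\tag{C1}$$

Here $a_b=c_i(t)-c_i(t_b)$ and $\alpha_b=c_i(t\wedge t_{b+1})-c_i(t_b)$.

The mismatch of the two clocks enters through

$$\Psi_i(t)=\int K_i(d\tau)\big[A_i^x(\sigma_i^x(t,\tau))-A_i^x(\sigma_i^y(t,\tau))\big],$$

which vanishes if $u_i$ is constant. Set $\gamma_{ij}=0$ wherever (H3) does not define it, and put

$$e_j=A_j^x-A_j^y+\sum_i\gamma_{ij}\Psi_i .$$

For delayed reactions $e_j=A_j^x-A_j^y$. Moreover $\sum_iw_i\Psi_i=\sum_{i,j}\gamma_{ij}v_j\Psi_i$ by (H3). Subtracting the two equations therefore gives

$$x(t)-y(t)=\sum_j\Big\{v_je_j(t)+w_j\int K_j(d\tau)\,e_j(\sigma_j^y(t,\tau))+w_j\big(E_j^x-E_j^y\big)(t)\Big\}+O(1/N).\tag{C2}$$

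The control is $g_{j,b}=e_j(t_b)/h$, truncated to $[-\varepsilon/h,\varepsilon/h]$.

Let $t^*=\inf\{t:|x(t)-y(t)|>\varepsilon\}$. In the next two subsections we work on the good event, at times $t\le t^*\wedge T$. By (B2), $|x-y_\Delta|\le2\varepsilon$ at these times, so Lemma 2 applies.

### 2. Threshold noise and clock mismatch

At most $C\Theta/h$ blocks satisfy $t-t_{b+1}\le M\Theta$. For these blocks the arguments in (C1) differ between $x$ and $y$ by at most $C\Theta\varepsilon$. For an older block $a_b-\alpha_b>\Theta$, so its summand involves only thresholds $\tau>\Theta$ and is $O(N^{-2})$. Lemma 2, (B1) and the definition of $\varepsilon$ give

$$|E_i^x(t)-E_i^y(t)|\le\frac{C\Theta}h\big(\delta+\omega(\Theta\varepsilon)\big)+\frac C{hN}=o(\varepsilon).\tag{C3}$$

To estimate $\Psi_i$, note that (1) implies

$$\varphi(t,\tau):=\int_{\sigma_i^y}^t\big[u_i(x)-u_i(y_\Delta)\big]ds=\int_{\sigma_i^y}^{\sigma_i^x}u_i(x)\,ds .\tag{C4}$$

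Thus $|\varphi|\le C\tau\varepsilon$ and $|\sigma_i^x-\sigma_i^y|\le M|\varphi|$. By (B2) and the modulus of the firing noise,

$$A_i^x(\sigma_i^x)-A_i^x(\sigma_i^y)=(r_i/u_i)(x(\sigma_i^y))\,\varphi+O\big(\varphi^2+|\varphi|\ell/N+\omega(|\varphi|)\big).$$

By (H2) the remainder integrates to $o(\varepsilon)$ against $K_i$.

Within one block $\varphi$ changes by at most $Ch\varepsilon$, and $\sigma_i^y$ moves by at most $M^2h$. By (B2) the prefactor of $\varphi$ then changes by at most $Ch$. The main term therefore changes by at most $Ch\varepsilon(1+\tau)$. Integrating over $\tau$ gives, for $t$ in block $b$,

$$|\Psi_i(t)-\Psi_i(t_b)|\le Ch\varepsilon+o(\varepsilon).\tag{C5}$$

### 3. Closing the estimate

Over $[t_b,t]$ the increment of $A_j^x-A_j^y$ has three parts. The control contributes $-g_{j,b}(t-t_b)$. The difference of the rates contributes at most $2Mh\varepsilon$. The difference of the noises contributes at most $\delta+C\omega(\varepsilon)=o(\varepsilon)$. Together with (C5),

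$$\big|e_j(t)-e_j(t_b)+g_{j,b}(t-t_b)\big|\le\kappa,\qquad\kappa=Ch\varepsilon+o(\varepsilon).\tag{C6}$$

For small $h_0$ and large $N$ we have $\kappa\le\varepsilon$. Suppose $|e_j(t_b)|\le\kappa$. The truncation is then inactive, and the control cancels $e_j(t_b)$ exactly by the end of the block. So $|e_j|\le2\kappa$ on the block, and $|e_j(t_{b+1})|\le\kappa$. Since $e_j=0$ for $t\le0$, these bounds hold on all blocks.

Equations (C2) and (C3) now give

$$|x(t)-y(t)|\le Ch\varepsilon+o(\varepsilon)\le\varepsilon/2\qquad(t\le t^*\wedge T),$$

once $h_0$ is fixed small enough and $N$ is large. If $t^*\le T$, right-continuity would give $|x(t^*)-y(t^*)|\ge\varepsilon$. Hence $t^*>T$ on the good event.

### 4. Removing the control

Consider the filtration generated by the joint past up to the start of the current block, together with the $W_i$ up to the current time. In this filtration the $W_i$ are white noises, and the control is bounded and adapted.

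The controlled process solves the uncontrolled equations (2, 3) with $W_i$ replaced by $W_i+\sqrt{N/r_i}\,g_i\,ds\,K_i(d\tau)$. By Girsanov's theorem, the relative entropy of its law with respect to that of the CLE is at most

$$\frac N2\sum_i\mathbb E\int_0^T\frac{g_i^2}{r_i}\,ds\le\frac{CNT\varepsilon^2}{h^2}.$$

By Pinsker's inequality the two laws are within $C\varepsilon\sqrt{NT}/h$ in total variation. We take a maximal coupling of them and combine it with the coupling above. The failure probability is at most $1/N+C\varepsilon\sqrt{NT}/h$, which proves (4).

### 5. Continuous-time limit and bounded time intervals

For constant speeds and $\Delta=0$, Eq. (2) is a stochastic Volterra equation with bounded kernels and Lipschitz coefficients $r_i$ and $\sqrt{r_i}$. Picard iteration gives a unique solution.

Uniformly in $\Delta\ge0$ we have $\mathbb E|y(t)-y(s)|^4\le C|t-s|^2$ for $|t-s|\le1$. This gives tightness, and Gronwall's lemma gives mean-square convergence at each time as $\Delta\to0$. The couplings therefore have a weak limit with the correct marginals. The event in (4) is open, so the bound persists in the limit.

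If (H3) fails, take $\gamma=0$. Then (C2) has the additional term $\sum_iw_i\Psi_i$. Let $d(t)=\sup_{s\le t}|x(s)-y(s)|$. By (C4) and the counting bounds of Appendix B.2,

$$|\Psi_i(t)|\le C\int_0^td(s)\,ds+C(1+T)\ell/N .$$

In (C6) the term $Ch\varepsilon$ now comes only from the rates, and can be replaced by $Ch\,d(t)$. For fixed $T$ and $t\le t^*\wedge T$ we obtain $d(t)\le Ch\,d(t)+C\int_0^td(s)\,ds+o(\varepsilon)$. Gronwall's lemma gives $d=o(\varepsilon)$, and the rest of the argument is unchanged. This completes the proof of Theorem 1. ∎

## Appendix D: Limits of the approximation

### 1. Failure beyond times of order $N$

Take three species, each with history identically $1$. Each is created at rate $N$, and each particle is removed after the fixed delay $1$. A fourth species, with history $0$, is created without delay at rate $N\rho$. Here $\rho$ is the median of $x_1,x_2,x_3$, clipped to $[\frac12,\frac32]$. This rate is Lipschitz, though not smooth.

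In the CLE the processes $y_j-1$, $j\le3$, are independent, centred and Gaussian. By symmetry $\mathbb E\rho=1$.

In the particle system, for $t\ge1$, the $Nx_j(t)$ are independent Poisson variables of mean $N$. Let $F$ be their distribution function. Their median has distribution function $3F^2-2F^3$. Its mean is therefore $N+\sum_k\psi(F(k))$, where $\psi(F)=F(1-F)(1-2F)$.

Put $z_k=(k+\frac12-N)/\sqrt N$. The lattice Edgeworth expansion [15] states that, uniformly in $k$,

$$F(k)=\mathcal N(z_k)-\frac{(z_k^2-1)\,\phi(z_k)}{6\sqrt N}+O(1/N),$$

where $\mathcal N$ and $\phi$ are the standard normal distribution function and density. Terms with $|z_k|>\ell$ are negligible, and the terms $\psi(\mathcal N(z_k))$ cancel by symmetry. Since $\psi'(F)=1-6F(1-F)$, we find

$$\sum_k\psi(F(k))\longrightarrow\int\mathcal N(z)\big(1-\mathcal N(z)\big)(z^2-1)\,\phi(z)\,dz=:-\kappa_0 .$$

We have $\kappa_0>0$, because $\mathcal N(1-\mathcal N)$ is strictly decreasing in $z^2$. Clipping has an exponentially small effect, so $\mathbb E\rho=1-(\kappa_0+o(1))/N$.

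In both processes $\rho$ has variance $O(1/N)$, and its values at times more than $2$ apart are independent. Hence $x_4(T)$ and $y_4(T)$ have variances $O(T/N)$. Their means differ by $(\kappa_0+o(1))T/N$. Chebyshev's inequality, applied to each marginal, proves Theorem 2(i). ∎

### 2. Failure of Gaussian processes

Take three species $A,B,V$ with constant history $(0,0,1)$, and three reactions, each of rate $N$. The first creates an $A$ when it fires and a $B$ when it completes. Its threshold is $1$, and its speed is $x_V$ clipped to $[\frac12,4]$. The other two create a $B$ and a $V$, respectively, without delay. Conditions (H1)–(H3) hold with $\Theta=1$.

In the deterministic limit $x_V=1+t$. A reaction completing at a time $t$ near $1$ then started at $\bar\sigma(t)=\sqrt{(1+t)^2-2}-1>0$, and $\bar\sigma'(1)=\sqrt2$.

Let $\sigma(t)$ be the corresponding time in the particle system. It depends only on $x_V$. The central limit theorem for $x_V$ gives

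$$\sqrt N\big(\sigma(1)-\bar\sigma(1)\big)\Rightarrow\chi:=2^{-1/2}\int_{\bar\sigma(1)}^1\beta(t)\,dt,$$

where $\beta$ is a Brownian motion. Also $\sigma'(t)=x_V(t)/x_V(\sigma(t))=\bar\sigma'(t)+O_{\mathbb P}(N^{-1/2})$, uniformly near $t=1$.

Put $s=N^{-1/2}$, $I=(\sigma(1),\sigma(1+s)]$ and $\bar I=(\bar\sigma(1),\bar\sigma(1+s)]$. Then

$$N(|I|-|\bar I|)=O_{\mathbb P}(1),\qquad\sqrt N\,|I\triangle\bar I|\Rightarrow2\min(|\chi|,\sqrt2).$$

Consider the affine functional

$$\Lambda(x)=\big[x_B(1+s)-x_B(1)\big]-\big[x_A(\bar\sigma(1+s))-x_A(\bar\sigma(1))\big]-s .$$

Given $x_V$, we have $N\Lambda(x)=n_1-n_2+n_3-Ns$. Here $n_1,n_2,n_3$ are independent Poisson variables with means $N|I\setminus\bar I|$, $N|\bar I\setminus I|$ and $Ns$. Therefore

$$N^{3/4}\Lambda(x)\Rightarrow\big(1+2\min(|\chi|,\sqrt2)\big)^{1/2}\,\xi ,$$

with $\xi$ standard normal and independent of $\chi$. The variance factor is not constant, so the limit has kurtosis greater than $3$ and is not Gaussian.

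If Theorem 2(ii) were false, there would be Gaussian processes $G_N$, along a subsequence, with $N^{3/4}\sup_{t\le2}|x-G_N|\to0$ in probability. The Gaussian variables $N^{3/4}\Lambda(G_N)$ would then converge in law to the limit above. This is impossible, since weak limits of Gaussian laws are Gaussian. ∎
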